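# A Čech complex proof of the connectedness theorem for finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergh, Plavnik and Witherspoon proved that, in a finite tensor category with finitely generated cohomology, an object decomposes whenever its projective support variety is disconnected. We give a short proof from the definitions. A single Čech complex of vector spaces splits the functor $\operatorname{Ext}^n(X,-)$ for large $n$, and this functor cannot split nontrivially when $X$ is indecomposable.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a finite tensor category over an algebraically closed field $k$. No braiding is assumed. The algebra $H^*=\operatorname{Ext}^*(\mathbf 1,\mathbf 1)$ is graded-commutative, with $H^0=k$. Let $R$ be $H^*$ in characteristic two, and the even part of $H^*$ otherwise. Put $\mathfrak m_0=R^{>0}$, and write $Z(I)$ for the set of maximal ideals of $R$ containing an ideal $I$. A *conical* variety is a set $Z(I)$ with $I$ homogeneous.

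For an object $X$, the functor $-\otimes X$ induces a ring homomorphism $\varphi_X\colon H^*\to\operatorname{Ext}^*(X,X)$, through which $H^*$ acts on every $\operatorname{Ext}^*(X,Y)$. The annihilator of $\operatorname{Ext}^*(X,X)$ in $R$ is $I(X)=R\cap\ker\varphi_X$. The *support variety* of $X$ is
$$V(X)=\{\mathfrak m_0\}\cup Z(I(X)).$$
Condition **Fg** says that $H^*$ is a finitely generated algebra and that $\operatorname{Ext}^*(X,X)$ is a finitely generated $H^*$-module for every $X$.

**Theorem 1** ([BPW, Theorem 6.3 and Corollary 6.4]). *Suppose that $\mathcal C$ satisfies* **Fg**. *Let $V(X)=V_1\cup V_2$, where $V_1,V_2$ are conical and $V_1\cap V_2=\{\mathfrak m_0\}$. Then $X\cong X_1\oplus X_2$ with $V(X_i)=V_i$. In particular, the projective support variety of an indecomposable object is connected.*

### Previous proofs

For finite groups the theorem is due to Carlson [C]. The proofs I know of it and its generalizations follow two routes.

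The first is Carlson's induction on $\dim V_1+\dim V_2$, using the objects $L_\zeta$ or Koszul objects. Versions appear in [Ben, Theorem 5.12.1], [EHSST], [BKSS] and [BPW]. In [BPW] the induction rests on:

- the equality of complexity and dimension, and the resulting projectivity criterion (4.1, 4.2);
- the formula for $V(L_\zeta\otimes X)$ (5.2);
- a splitting criterion and an exact sequence for $L_{\zeta_1\zeta_2}$ (5.5, 5.6);
- reduction of complexity, and an Ext-vanishing theorem proved by a second induction on dimension (6.1, 6.2).

The second route uses localization of triangulated categories and goes back to Rickard's Mayer–Vietoris triangles [R]. See Krause [K1], Balmer [Ba], Benson–Iyengar–Krause [BIK1, §7], and, for Balmer supports in the nonsymmetric case, Nakano–Vashaw–Yakimov [NVY]. The final deduction is very short. But one must first construct localization functors or Verdier quotients, relate them to supports, and establish their compatibility. Forms of this machinery for small triangulated categories are developed in [BIK2] and [K2].

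### What is new

The contribution of this note is the proof. It uses no $L_\zeta$ or Koszul objects, no complexity, no projectivity criterion, no Ext-vanishing theorem for disjoint supports, no induction on dimension, and no triangulated categories.

Say that $\zeta\in R$ is *nilpotent on $X$* if $\varphi_X(\zeta)$ is nilpotent. We prove the following directly. Theorem 1 then follows from the Nullstellensatz.

**Theorem 2.** *Let $X$ be an indecomposable object of a finite tensor category. Let $\zeta_1,\dots,\zeta_m\in R$ be homogeneous of positive degrees, and let $\{1,\dots,m\}=A\sqcup B$. Assume:*

1. *$\operatorname{Ext}^*(X,L)$ is finitely generated over $k[\zeta_1,\dots,\zeta_m]$ for every simple object $L$;*
2. *$\zeta_a\zeta_b$ is nilpotent on $X$ for all $a\in A$ and $b\in B$.*

*Then all $\zeta_a$ $(a\in A)$ are nilpotent on $X$, or all $\zeta_b$ $(b\in B)$ are.*

The idea is to let each $\zeta_i$ act on its own tensor factor of a resolution of $X$. These actions commute strictly, so we can form an ordinary Čech complex. That complex splits $\operatorname{Ext}^n(X,Y)$ into an $A$-part and a $B$-part for large $n$. Since it is exact in $Y$, one bound on $n$ works for all $Y$, and so Yoneda's argument applies.

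Apart from elementary commutative and homological algebra, we use only these facts about $\mathcal C$:

- The tensor product is biexact, and $P\otimes Y$ is projective when $P$ is [EGNO, Propositions 4.2.1 and 4.2.12].
- Projective objects are injective [EGNO, Proposition 6.1.3].
- There are enough projectives and finitely many simple objects, and all objects have finite length. In particular, an endomorphism of an indecomposable object is invertible or nilpotent (Fitting's lemma).

## 2. Two classical lemmas

We include both proofs. The first lemma is a form of the Hilton–Rees theorem [HR].

**Lemma 3.** *Let $X$ be indecomposable and $n\ge1$. Then $\operatorname{Ext}^n(X,-)$ is not a direct sum of two nonzero functors.*

*Proof.* Take a projective resolution $Q\to X$. Let $W$ be the image of $Q_n\to Q_{n-1}$, and let $u\in\operatorname{Ext}^n(X,W)$ be the class of the epimorphism $\pi\colon Q_n\to W$. Every cocycle $Q_n\to Y$ factors through $\pi$, so every element of $\operatorname{Ext}^n(X,Y)$ is $h_*u$ for some $h\colon W\to Y$. Hence a natural endomorphism $e$ of $\operatorname{Ext}^n(X,-)$ is determined by $e(u)$, and $e(u)=f_*u$ for some $f\colon W\to W$.

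Since the $Q_j$ are injective, $f$ extends, from left to right, to an endomorphism of the exact sequence
$$0\to W\to Q_{n-1}\to\cdots\to Q_0\to X\to0.$$
Let $g\colon X\to X$ be its last component. Then $g^*u=f_*u$, so $e=g^*$. By Fitting's lemma $g$ is invertible or nilpotent, and hence so is $e$. If $e$ is idempotent, it is therefore $1$ or $0$. ∎

Now let $S=k[t_1,\dots,t_m]$, with $m\geq 1$ and variables of positive degrees. An *$S$-complex* is a graded $S$-module $N$ with an $S$-linear differential $d$ of degree one. For $\sigma\subseteq\{1,\dots,m\}$ put
$$N_\sigma=N[t_i^{-1}:i\in\sigma].$$
Localization is exact, so $H(N_\sigma)=H(N)_\sigma$. The (augmented) *Čech complex* $K(N)$ is the total complex of
$$N\xrightarrow{\ \delta\ }\bigoplus_{|\sigma|=1}N_\sigma\xrightarrow{\ \delta\ }\bigoplus_{|\sigma|=2}N_\sigma\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }N_{\{1,\dots,m\}}.$$
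For $i\notin\sigma$, the component $N_\sigma\to N_{\sigma\cup\{i\}}$ of $\delta$ is the localization map multiplied by $(-1)^{\#\{j\in\sigma\,:\,j<i\}}$. An element of degree $q$ in $N_\sigma$ has total degree $q+|\sigma|$, and the total differential is $\delta+(-1)^{|\sigma|}d$. The functor $K$ is exact.

The second lemma is a form of Serre's vanishing theorem [S].

**Lemma 4.** *If $H(N)$ is finitely generated over $S$, then $H^n(K(N))=0$ for $n\gg0$.*

*Proof.* For a graded $S$-module $M$, let $\check H^p(M)$ be the cohomology at $|\sigma|=p$ of the displayed sequence with $M$ in place of $N$. We claim that if $M$ is finitely generated, then the graded module $\check H^p(M)$ vanishes in large degrees.

For $M=S$, the sequence is a direct sum over Laurent monomials $t^v$. The summand for $t^v$ has one copy of $k$ for each $\sigma\supseteq\{i:v_i<0\}$. If some $v_i\ge0$, this summand is the cone of an isomorphism, hence exact. So the cohomology lies in negative degrees, and the claim holds for finitely generated free modules.

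In general, take an exact sequence $0\to M'\to F\to M\to0$ of finitely generated graded modules with $F$ free. Then $\check H^p(M)\cong\check H^{p+1}(M')$ in large degrees. Since $\check H^p=0$ for $p>m$, the claim follows by descending induction on $p$.

Finally, the finite filtration by $|\sigma|$ gives a spectral sequence
$$E_2^{p,q}=\check H^p(H(N))_q\ \Longrightarrow\ H^{p+q}(K(N)).$$
Its terms vanish for $p>m$ and for $q\gg0$. ∎

## 3. Proof of Theorem 2

We may assume that $A$ and $B$ are nonempty. Let $d_i=\deg\zeta_i$, and give $t_i\in S$ degree $d_i$.

**Step 1: commuting operators.** Let $P\to\mathbf 1$ be a projective resolution, and lift $\zeta_i$ to a chain map $z_i\colon P_\bullet\to P_{\bullet-d_i}$. Since $\otimes$ is biexact and preserves projectives,
$$Q=P^{\otimes m}\otimes X$$
is a projective resolution of $X$. Let $t_i$ act on $Q$ by $z_i$ on the $i$th factor and by the identity on the others. No signs arise, because the $d_i$ are even or the characteristic is two. The $t_i$ are thus chain maps, and they commute because they act on different factors.

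Applying the augmentation to all copies of $P$ except the $i$th gives a map of resolutions $Q\to P\otimes X$ that intertwines $t_i$ with $z_i\otimes X$. So $t_i$ represents $\varphi_X(\zeta_i)$. Consequently
$$N(Y)=\operatorname{Hom}(Q,Y)$$
is an $S$-complex, exact as a functor of $Y$. Its cohomology is $\operatorname{Ext}^*(X,Y)$, with $t_i$ acting as $\zeta_i$. Write $K_Y=K(N(Y))$.

**Step 2: a uniform bound.** There is an integer $n_0\ge1$ such that
$$H^n(K_Y)=0\qquad\text{for all }n\ge n_0\text{ and all }Y\in\mathcal C.\tag{1}$$
Indeed, hypothesis 1 and Lemma 4 give an $n_0$ that works for the finitely many simple objects. Since $Y\mapsto K_Y$ is exact, the objects for which this $n_0$ works are closed under extensions. Every object has finite length, so (1) follows.

**Step 3: the splitting.** Let $K_Y^+\subseteq K_Y$ be the subcomplex of terms with $\sigma\neq\varnothing$. The quotient is $N(Y)$. By (1), for $n\ge n_0$ the connecting map is an isomorphism
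$$\operatorname{Ext}^n(X,Y)\xrightarrow{\ \sim\ }H^{n+1}(K_Y^+),\qquad [x]\longmapsto[(x/1)_{i=1}^m].$$

Call $\sigma$ *mixed* if it meets both $A$ and $B$. The mixed terms form a subcomplex of $K_Y^+$, because $\delta$ only enlarges $\sigma$. If $\sigma$ contains $a\in A$ and $b\in B$, then $t_at_b$ acts invertibly on
$$H(N(Y)_\sigma)=\operatorname{Ext}^*(X,Y)_\sigma.$$
It also acts nilpotently, by hypothesis 2. Hence each mixed $N(Y)_\sigma$ is acyclic. The finite filtration by $|\sigma|$ shows that the whole mixed subcomplex is acyclic.

The quotient of $K_Y^+$ by the mixed subcomplex is a direct sum of complexes $K_Y^A\oplus K_Y^B$. Here $K_Y^A$ consists of the terms with $\varnothing\ne\sigma\subseteq A$, and $K_Y^B$ of those with $\varnothing\ne\sigma\subseteq B$. We obtain an isomorphism, natural in $Y$,
$$\operatorname{Ext}^n(X,Y)\ \cong\ H^{n+1}(K_Y^A)\oplus H^{n+1}(K_Y^B)\qquad(n\ge n_0).\tag{2}$$

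**Step 4: conclusion.** Suppose that there are $a\in A$ and $b\in B$ with neither $\zeta_a$ nor $\zeta_b$ nilpotent on $X$. Choose $n\ge n_0$ divisible by $d_a$ and $d_b$, and take $Y=X$ in (2).

The term with $\sigma=\{a\}$ is a quotient complex of $K_X^A$. The first component of (2), followed by projection onto this term, is the degree $n$ part of the localization map
$$\operatorname{Ext}^*(X,X)\longrightarrow\operatorname{Ext}^*(X,X)[t_a^{-1}].$$
This map does not kill $\varphi_X(\zeta_a)^{n/d_a}$, since $\varphi_X(\zeta_a)$ is not nilpotent. So the first summand of (2) is a nonzero functor of $Y$. By symmetry, so is the second. This contradicts Lemma 3. ∎

## 4. Proof of Theorem 1

By **Fg**, the algebra $H^*$ is a finite module over the subalgebra of $R$ generated by the squares of finitely many homogeneous generators of $H^*$. Also, $\operatorname{Ext}^*(U,Y)$ is a direct summand of $\operatorname{Ext}^*(U\oplus Y,U\oplus Y)$. Hence $R$ is a finitely generated algebra, and every $\operatorname{Ext}^*(U,Y)$ is a finitely generated $R$-module.

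The map $\varphi_{U\oplus U'}$ is diagonal, with entries $\varphi_U$ and $\varphi_{U'}$. So $I(U\oplus U')=I(U)\cap I(U')$, and
$$V(U\oplus U')=V(U)\cup V(U').\tag{3}$$

Write $V_i=Z(I_i)$ with $I_i\subseteq\mathfrak m_0$ homogeneous. Choose finitely many homogeneous generators $\zeta_a$ $(a\in A)$ of $I_1$ and $\zeta_b$ $(b\in B)$ of $I_2$, all of positive degree. Let $U$ be an indecomposable summand of $X$. We check the hypotheses of Theorem 2 for $U$.

1. Since $Z(I_1+I_2)=\{\mathfrak m_0\}$, the Nullstellensatz shows that $R/(I_1+I_2)$ is finite-dimensional. By the graded Nakayama lemma, $R$ is a finite module over the subalgebra generated by the $\zeta_i$. Hence so is every $\operatorname{Ext}^*(U,L)$.
2. Each $\zeta_a\zeta_b$ vanishes on $V_1\cup V_2$, which contains $V(U)$ by (3). By the Nullstellensatz, a power of $\zeta_a\zeta_b$ lies in $I(U)$.

Theorem 2 now gives $V(U)\subseteq V_1$ or $V(U)\subseteq V_2$.

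Decompose $X$ into indecomposables. Let $X_1$ be the sum of those whose variety lies in $V_1$, and let $X_2$ be the sum of the others. By (3), $V(X_i)\subseteq V_i$ and $V(X_1)\cup V(X_2)=V_1\cup V_2$. Since $V_1\cap V_2=\{\mathfrak m_0\}$ and every support variety contains $\mathfrak m_0$, it follows that $V(X_i)=V_i$.

Finally, a disconnection of the projective support variety gives such $V_1,V_2$, both different from $\{\mathfrak m_0\}$. Then $X_1$ and $X_2$ are nonzero, so $X$ is decomposable. ∎

## 5. Remarks

**Ext-vanishing is a by-product.** The proof in [BPW] needs the following statement, part of their Proposition 6.2: under **Fg**, if $\operatorname{Ext}^n(X,Y)=0$ for $n\gg0$, then it is zero for all $n\ge1$. We did not use this, but it follows quickly from (1).

Steps 1 and 2 use only hypothesis 1, so they apply to any $X$, with the $\zeta_i$ generating $R$. Let $Y'$ be an $n_0$th syzygy of $Y$. Since projectives are injective, $\operatorname{Ext}^n(X,Y)\cong\operatorname{Ext}^{n+n_0}(X,Y')$ for $n\ge1$. So $\operatorname{Ext}^*(X,Y')$ is bounded, and $N(Y')_\sigma$ is acyclic for every $\sigma\neq\varnothing$. Therefore $\operatorname{Ext}^n(X,Y)\cong H^{n+n_0}(K_{Y'})=0$ for $n\ge1$.

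**Origins of the ingredients.** Using one tensor factor for each cohomology class goes back to the multiple complexes of Benson and Carlson [BC]. Greenlees [G] applied Čech complexes on cohomology classes to group cohomology, and Burke and Walker [BW] describe stable Ext over complete intersections by sheaf cohomology. Step 3 is the classical Mayer–Vietoris argument. It plays the part of the triangles in [R] and [BIK1], but takes place in complexes of vector spaces. I have not found in the literature the combination used here, in which the uniform bound (1) splits the functor $\operatorname{Ext}^n(X,-)$ and Lemma 3 finishes the proof.
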